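\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\X{\mathbf{X}}
\def\y{\mathbf{y}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Conditional Distribution of Heavy Tailed Random Variables\\[1mm] in and beyond the Big-Jump Domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{center}
\begin{minipage}{5in}\small
ABSTRACT: Armend\'ariz and Loulakis proved that when a sum of subexponential variables is conditioned on a sufficiently large deviation, all summands but the largest keep their original joint law, up to a vanishing error in total variation. We identify the exact range of this theorem and find what replaces it outside that range. For a class of tails running from power laws to $e^{-y/\log y}$, we describe the conditional law at every upward deviation. Whenever one summand is large, the others follow a Gaussian mixture of exponentially tilted product measures. We determine exactly when they are asymptotically independent.\\[2mm]
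{\em AMS Mathematics Subject Classification}: 60F10\\[2mm]
{\em Keywords}: Large Deviations, Subexponential Distributions, Condensation, Gibbs Conditioning, Total Variation.
\end{minipage}
\end{center}

\section{Introduction}

Let $S_n=X_1+\cdots+X_n$ be a random walk whose steps have law $\mu$, and suppose that $S_n$ is seen to reach an unusually high level $x$. If $\mu$ has exponential moments, the steps share the effort and each of them is exponentially tilted. If $\mu$ is subexponential and $x$ is large enough, one step does all the work. Armend\'ariz and Loulakis \cite{AL} gave this second picture a strong form: for $x$ above a threshold $q_n$, the other $n-1$ steps are close in total variation to an independent sample from $\mu$.

A large step, or \emph{condensate}, may however appear long before $q_n$. For a centred law with tail $e^{-y^\beta}$ it appears when $x$ is of order $n^{1/(2-\beta)}$, whereas the theorem of \cite{AL} needs $x\gg n^{1/(2-2\beta)}$. If $\beta\ge1/2$, this excludes even deviations of order $n$. In this article we close the gap. We first show, under mild assumptions, that the theorem of \cite{AL} holds precisely on the big-jump domain. We then give, for regular tails, a total variation approximation that is uniform over all $x\ge0$. Both mechanisms turn out to act together: one step is large, and the others are tilted by the slope of the logarithm of the tail at that step. Near the onset of condensation the tilt itself is random.

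\section{Notation and Results}

Fix $\Delta=(0,s]$ (the \emph{local} case) or $\Delta=(0,\infty)$ (the \emph{global} case). If $\mu$ is lattice, $s$ is a multiple of its span. Write $\X=(X_1,\dots,X_n)$, $M_n=\max_{i\le n}X_i$, $\bar F(y)=\mu(y,\infty)$, and
\[
f(y)=\mu[y+\Delta],\qquad \nu_y^\Delta=\mu[\,\cdot\mid y+\Delta],\qquad \mu_{n,x}^\Delta=\PP[\X\in\cdot\mid S_n\in x+\Delta].
\]
When $f(y)=0$, $\nu_y^\Delta$ is chosen arbitrarily. The map $T$ swaps the first maximal coordinate of a vector with its last coordinate. The \emph{bulk} consists of the first $n-1$ coordinates of $T\X$, and $\LL_{n,x}$ is its law given $S_n\in x+\Delta$. We set $\|\nu\|=\sup_E|\nu[E]|$, and $N$ is a standard normal variable.

The main theorem of \cite{AL} states that if $\mu$ is $\Delta$-subexponential in the sense of \cite{AFK}, then
\begin{equation}\label{AL}
\lim_{n\to\infty}\sup_{x\ge q_n}\|\LL_{n,x}-\mu^{n-1}\|=0,\qquad q_n=d_n\vee\ell_n.
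\end{equation}
Here $[d_n,\infty)$ is a \emph{big-jump domain}, on which $\PP[S_n\in x+\Delta]\sim nf(x)$ uniformly, and beyond $\ell_n$ the function $f$ is insensitive to shifts of the order of $S_n$. It is observed in \cite{AL} that one can take $q_n=d_n$ in the known examples. Insensitivity is also a hypothesis in the general construction of $d_n$ by Denisov, Dieker and Shneer \cite{DDS}. Its necessity was shown for a class of analytic weights in \cite{EJU}; see also \cite{Pin} for the comparison of sums and maxima. Our first result shows that insensitivity is automatic.

\begin{theorem}\label{T1}
Suppose that $S_n/b_n$ converges in law to a strictly stable law $H$ with everywhere positive density, and that $f$ is equivalent at infinity to a positive nonincreasing function. If $d_n/b_n\to\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\limsup_n\sup_{x\ge d_n}\PP[S_n\in x+\Delta]/(nf(x))\le1$.
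\item[(ii)] For every $y\in\RR$, $\PP[S_n\in x+\Delta]\sim nf(x+yb_n)$ uniformly in $x\ge d_n$.
\item[(iii)] $\sup_{x\ge d_n}\|\LL_{n,x}-\mu^{n-1}\|\to0$.
\end{enumerate}
In the global case they imply $\sup_{x\ge d_n}\|\mu^\Delta_{n,x}\circ T^{-1}-\mu^{n-1}\times\nu_x^\Delta\|\to0$.
\end{theorem}

In the global case this applies to every centred subexponential law of finite variance, with no regularity of the tail. Thus (\ref{AL}) holds with $q_n=d_n$ and cannot be pushed outside the big-jump domain.

Outside that domain, the sharpest total variation results we know are those of Berger, Birkner and Yuan \cite{BBY}. They treat the transition from Gaussian to big-jump behaviour for intermediate regularly varying tails, where the condensate leaves the bulk untilted. Vogel \cite{V} gives rates of convergence for power laws. For stretched exponential lattice weights, Armend\'ariz, Grosskinsky and Loulakis \cite{AGL} prove limit theorems for the maximum and an invariance principle for the bulk. They point out that the strong form (\ref{AL}) fails in part of the condensed range.

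Our main result holds under the following assumption.

\medskip\noindent
{\bf (H)} $\EE X_1=0$, $\sigma^2=\EE X_1^2<\infty$, and $\EE[(X_1^+)^\alpha]<\infty$ for some $\alpha>2$. Moreover $f(y)\sim e^{-g(y)}$ as $y\to\infty$, where $g\in C^2[y_0,\infty)$ for some $y_0>0$, $h:=g'\to0$, and $k:=-g''$ is positive and regularly varying with index $\beta-2$ for some $\beta\in[0,1]$.

\medskip\noindent
The case $\beta=0$ contains lognormal-type tails and, by the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, every regularly varying $f$ with the stated moments. Weibull-type tails have $0<\beta<1$, and $g(y)=y/\log y$ has $\beta=1$.

We need three ingredients, whose dependence on $n$ and $x$ is mostly left implicit.

\medskip\noindent
{\em Tilted laws.} Fix $\alpha'\in(2,\alpha)$ and put $r=n^{1/\alpha'}$. For $t\ge0$ and $u\in\RR$ let
\[
\Lambda(t)=\log\EE[e^{tX_1};X_1\le r],\qquad \mu_t(dy)=e^{ty-\Lambda(t)}1_{\{y\le r\}}\mu(dy),\qquad J(u)=\max_{0\le t\le h(r)}\{tu-n\Lambda(t)\},
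\]
and let $t(u)$ be the maximiser. Let $a(t)=\int_\Delta e^{-tu}(2\pi n\sigma^2)^{-1/2}e^{-u^2/(2n\sigma^2)}\,du$.

\medskip\noindent
{\em The size of the condensate.} Put $\gamma(y)=g(y)-yh(y)$. Put $\lambda=3/2$ in the local case and $\lambda=1$ in the global case. Define $\zeta>\sqrt n$ and the function $\chi$ by
\[
\zeta^2=2n\sigma^2\big(\gamma(\zeta)-\lambda\log n\big),\qquad \chi(y)=y+n\Lambda'(h(y)).
\]
Lemma \ref{Lscale} shows that for large $n$ the number $\zeta$ is unique and $\chi$ increases to infinity on $[0.8\zeta,\infty)$. If $x\ge\chi(0.9\zeta)$, define $z\ge0.9\zeta$, $\theta$ and $\kappa$ by
\[
\chi(z)=x,\qquad \theta=h(z),\qquad \kappa=n\sigma^2k(z).
\]
The same lemma gives $\kappa\le2/3$. The weights of the two phases are
\[
A=a(t(x))\,e^{-J(x)},\qquad B=\frac{n\,e^{-g(z)-J(x-z)}}{\sqrt{1-\kappa}},\qquad p=\frac{B}{A+B},
\]
with $B=0$ if $x<\chi(0.9\zeta)$.

\medskip\noindent
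{\em The condensed law.} For $\y\in\RR^{n-1}$ let $\Sigma(\y)$ be the sum of its coordinates, and set
\begin{equation}\label{Q}
\Theta=\Big(\theta+N\sqrt{\tfrac{k(z)}{1-\kappa}}\Big)^+,\qquad Q=\EE\big[\mu_\Theta^{\,n-1}\big],\qquad \CC(d\y,dy_n)=Q(d\y)\,\nu^\Delta_{x-\Sigma(\y)}(dy_n).
\end{equation}
Under $\CC$ one draws a tilt $\Theta$, then $n-1$ independent variables with that tilt, and finally one variable that brings the sum into $x+\Delta$.

\begin{theorem}\label{T2}
Assume (H). The following hold as $n\to\infty$, uniformly in $x\ge0$.
\begin{enumerate}
\item[(a)] $\PP[S_n\in x+\Delta]\sim A+B$.
\item[(b)] $\big\|\,\PP[\,T\X\in\cdot\,,\,M_n>r\mid S_n\in x+\Delta]-p\,\CC\,\big\|\to0$.
\item[(c)] If $m=o(n)$, then $\big\|\,\PP[(X_1,\dots,X_m)\in\cdot\,,\,M_n\le r\mid S_n\in x+\Delta]-(1-p)\,\mu_{t(x)}^m\big\|\to0$.
\end{enumerate}
Moreover, let $x_n^*=\chi(\zeta)\sim\zeta+n\sigma^2h(\zeta)$. For each $\eps>0$, $p\to0$ uniformly on $0\le x\le x_n^*-\eps\zeta$, and $p\to1$ uniformly on $x\ge x_n^*+\eps\zeta$.
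\end{theorem}

In particular,
\begin{equation}\label{main}
\lim_{n\to\infty}\ \sup_{x\ge x_n^*+\eps\zeta}\big\|\mu_{n,x}^\Delta\circ T^{-1}-\CC\big\|=0,
\end{equation}
and below $x_n^*-\eps\zeta$ there is no condensate to remove. In Section 4 we deduce the asymptotic value of $\|\LL_{n,x}-\mu^{n-1}\|$ at every large deviation, and a necessary and sufficient condition for the bulk to be close to any product measure at all.

\medskip\noindent
{\bf Remarks}

\noindent
1. The main new assertion is (b). The competition between $A$ and $B$, the equation for $z$ and the factor $(1-\kappa)^{-1/2}$ go back to A.~V.~Nagaev \cite{N68}. Under various hypotheses, estimates of type (a) are proved in \cite{N73,R,BM,EJU,BBY}. Our proof does not rely on them. Part (c) is a Gibbs principle of the kind studied by Diaconis and Freedman \cite{DF}.

\noindent
2. Truncation followed by tilting is classical, and is used in this context in \cite{BBY}. The weight $e^{yh(y)}$ in Lemma \ref{Lg} comes from Pitman's criterion for subexponentiality \cite{Pit}. Lemma \ref{Ltwo} is a variant of \cite[Lemma 2.5]{DDS}, which in turn follows Rozovskii. The mixture (\ref{Q}) arises from the Hubbard--Stratonovich linearisation of a square, and corresponds to the random drift in the invariance principle of \cite{AGL}.

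\noindent
3. Our theorems do not cover every $\Delta$-subexponential law, as (\ref{AL}) does far enough out. Nor does Theorem \ref{T2} cover the infinite variance laws treated in \cite{BBY}.

\section{Proof of the Theorems}

To prove uniform statements we take an arbitrary sequence $x=x_n$ in the relevant range and pass to subsequences when convenient. Throughout, $n$ is large, $c$ and $C$ are positive constants independent of $n$ and $x$, and
\[
Y=x-S_{n-1}.
\]
Two elementary facts will be used repeatedly. First, two probability measures that dominate a common measure of mass $1-\eps$ are at distance at most $\eps$. Second, if $M_{n-1}\le Y$, then every point of $Y+\Delta$ is strictly larger than $M_{n-1}$. Hence, by exchangeability,
\begin{equation}\label{dens}
\frac{d\LL_{n,x}}{d\mu^{n-1}}=\frac{nf(Y)}{\PP[S_n\in x+\Delta]}\qquad\text{on }\{M_{n-1}\le Y\},
\end{equation}
and on this set the last coordinate of $T\X$ has conditional law $\nu_Y^\Delta$. This is also the starting point of \cite{AL}.

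\medskip\noindent
{\em Proof of Theorem \ref{T1}.}
The sequence $M_n^+/b_n$ is tight \cite[IX.7]{F} and $x/b_n\to\infty$, so $\PP[M_{n-1}\le Y]\to1$. Let $f_0\sim f$ be positive and nonincreasing on $\RR$.

Assume (i), and put $u_n(y)=f_0(x+yb_n)/f_0(x)$. By Helly's theorem we may suppose that $u_n$ converges pointwise to a nonincreasing $u:\RR\to[0,\infty]$ with $u(0)=1$. Fix $y\ge0$ and $L>0$. Integrating (\ref{dens}) at the level $x+yb_n$ and applying (i) at that level gives
\[
(1+o(1))\,u_n(y)\ge\EE\big[u_n(y-S_{n-1}/b_n);\ |S_{n-1}|\le Lb_n,\ M_{n-1}\le x-Lb_n\big].
\]
Since $H$ has no atoms and $u$ has countably many discontinuities, Fatou's lemma yields, after letting $L\to\infty$,
\begin{equation}\label{super}
u(y)\ge\int u(y-\xi)\,H(d\xi),\qquad y\ge0.
\end{equation}
We now argue as for a Liouville theorem. Let $(W_j)$ be a random walk with step law $H$. By strict stability $\PP[W_j>y']\to H(0,\infty)>0$ for all $y'$, so $\limsup W_j=\infty$ almost surely by the zero--one law. Let $j^*$ be the first time that $W_j>y$. By (\ref{super}), $u(y-W_{j\wedge j^*})$ is a nonnegative supermartingale, whence $u(y)\ge\EE u(y-W_{j^*})\ge1$. So $u=1$ on $[0,\infty)$, and $u\ge1$ everywhere. Now (\ref{super}) at $y=0$ forces $u=1$ almost everywhere, hence everywhere.

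It follows that $f(Y)/f(x)\to1$ in probability. By (i), the density (\ref{dens}) is at least $1-o(1)$ on a set of probability $1-o(1)$. This proves (iii).

Assume (iii). Then $nf_0(Y)/\PP[S_n\in x+\Delta]\to1$ in probability, by (\ref{dens}). For each $y$, both $\{Y>x+yb_n\}$ and $\{Y<x+yb_n\}$ have probability bounded away from zero. The monotonicity of $f_0$ gives (ii), and (ii) clearly implies (i).

Finally, in the global case $\|\nu_Y^\Delta-\nu_x^\Delta\|=1-\bar F(x\vee Y)/\bar F(x\wedge Y)$, which tends to zero in probability by (ii). $\Box$

\medskip
From now on we assume (H). We prepare the proof of Theorem \ref{T2} with four lemmas.

\begin{lemma}\label{Lg}
The function $\gamma$ is increasing and regularly varying with index $\beta$, and $y^2k(y)/\gamma(y)\to\beta$. Furthermore
\begin{equation}\label{glow}
\gamma(y)\ge(\alpha+2\lambda-2-o(1))\log y,\qquad \EE\big[X_1^{\alpha'}e^{X_1h(X_1)};X_1>y_0\big]<\infty .
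\end{equation}
In particular,
\begin{equation}\label{small}
ne^{-\gamma(r)}\to0,\qquad n\,\EE\big[e^{X_1h(X_1)};X_1>r\big]\to0.
\end{equation}
\end{lemma}

\noindent{\em Proof.}
We have $\gamma'(y)=yk(y)$, and $h(y)=\int_y^\infty k$ is positive and decreasing. If $\beta>0$, Karamata's theorem \cite[\S1.5.6]{BGT} gives $\gamma\sim y^2k/\beta$, and the first part of (\ref{glow}) follows. Since $\mu(j,j+1]\le Ce^{-g(j)}$, the expectation in (\ref{glow}) is at most $C+C\sum_jj^{\alpha'}e^{-\gamma(j)}<\infty$.

If $\beta=0$, the same theorem shows that $h\sim yk$, that $g$ is slowly varying, and that $yh=o(g)$. So $\gamma\sim g$. The monotonicity of $g$ gives
\[
y^{2\lambda-2}e^{-g(y)}\le C\bar F(y/2)\le Cy^{-\alpha},\qquad \mu(y,2y]\le Cy^{2\lambda-2}e^{-g(y)}.
\]
The first bound is the first part of (\ref{glow}). By the second, the interval $(y,2y]$ contributes at most $y^{\alpha'-\alpha+o(1)}$ to the expectation, and this is summable over dyadic $y$. Finally, (\ref{small}) follows from $r^{\alpha'}=n$. $\Box$

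\medskip
Let $\PP_t$ be the law under which the $X_i$ are independent with law $\mu_t$, and put
\[
K_m(t,u)=\EE_t\big[e^{-t(S_m-u)};S_m\in u+\Delta\big].
\]
Then
\begin{equation}\label{tilt}
\PP[S_m\in u+\Delta,\ M_m\le r]=e^{m\Lambda(t)-tu}K_m(t,u).
\end{equation}
For $0\le t\le h(r)$ we have $a(t)\asymp n^{-1/2}$ in the local case, and $a(t)\asymp(1+t\sqrt n)^{-1}$ in the global case.

\begin{lemma}\label{Ltilt}
We have $n\Lambda(0)\to0$, $\Lambda'(0)\le0$ and $\sqrt n\Lambda'(0)\to0$. The following hold uniformly in $0\le t\le h(r)$ and $n/3\le m\le n$.
\begin{enumerate}
\item[(a)] $\Lambda(t)\to0$, $\Lambda'(t)\to0$ and $\Lambda''(t)\to\sigma^2$.
\item[(b)] Under $\PP_t$, $(S_m-m\Lambda'(t))/(\sigma\sqrt m)$ converges in law to $N$.
\item[(c)] $K_m(t,u)\le Ca(t)$ for all $u$. If $m\sim n$ and $u-m\Lambda'(t)=o(\sqrt n)$, then $K_m(t,u)\sim a(t)$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}
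The claims at $t=0$ follow from $\EE X_1=0$, $n\bar F(r)\to0$ and $\EE[X_1;X_1>r]\le Cr/n$. For $y_0<y\le r$ we have $e^{ty}\le e^{yh(y)}$. By (\ref{glow}) and dominated convergence, $\Lambda(t)\to0$ and $\int(1+y^2)\,|\mu_t-\mu|(dy)\to0$ uniformly. This gives (a).

It also gives three uniform properties of the characteristic function $\phi$ of $\mu_t$, centred at its mean. First, $\phi(\omega/\sqrt m)^m\to e^{-\sigma^2\omega^2/2}$, which is (b). Second, $|\phi(\omega)|\le e^{-\sigma^2\omega^2/4}$ on a fixed neighbourhood of $0$. Third, $|\phi|$ is bounded away from $1$ on each compact set on which the characteristic function of $\mu$ has modulus less than $1$.

Now apply Fourier inversion, as in the Gnedenko--Stone local limit theorem \cite{S}. In the lattice case one inverts over a period. Otherwise one squeezes the indicator of an interval between integrable functions with compactly supported Fourier transforms. The three properties give, uniformly in $t$ and $u$,
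\begin{equation}\label{llt}
\sqrt m\;\PP_t\big[u<S_m\le u+s_0\big]=\frac{s_0}{\sigma\sqrt{2\pi}}\exp\Big\{-\frac{(u-m\Lambda'(t))^2}{2m\sigma^2}\Big\}+o(1)
\end{equation}
for each fixed $s_0>0$, which must be a multiple of the span in the lattice case. Since $t\le h(r)\to0$, this proves (c) in the local case.

In the global case, cut $(u,\infty)$ into cells of length $s_0$. Then (\ref{llt}) gives $K_m\le\min\{1,C/(t\sqrt n)\}\le Ca(t)$. It also gives the asymptotics of the contribution of $(u,u+L\sqrt n]$ for each fixed $L$. The remaining contribution is at most $CL^{-2}$ by Chebyshev's inequality, and at most $Ce^{-tL\sqrt n}/(t\sqrt n)$ by (\ref{llt}). Using the first bound when $t\sqrt n\le1$ and the second otherwise, it is at most $CL^{-2}a(t)$. $\Box$

\medskip
The function $J$ is convex and $J'=t(\cdot)$. On $[n\Lambda'(0),n\Lambda'(h(r))]$ the function $t(\cdot)$ is the inverse of $n\Lambda'$, so its derivative is $(1+o(1))/(n\sigma^2)$. It is constant on each side of that interval. Put
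\[
\Gamma=\gamma(\sqrt n),\qquad G(y)=\gamma(y)-\lambda\log n,\qquad \psi(y)=\frac{y^2}{2n\sigma^2G(y)}\quad(y\ge\sqrt n).
\]

\begin{lemma}\label{Lscale}
\begin{enumerate}
\item[(a)] Uniformly in $y\ge\sqrt n$, $G(y)\ge c\gamma(y)$ and $y\psi'(y)/\psi(y)\to2-\beta$. The equation $\psi(\zeta)=1$ has a unique root $\zeta>\sqrt n$, and $\zeta^2/n\asymp\gamma(\zeta)\ge\Gamma\to\infty$.
\item[(b)] Uniformly in $y\ge0.8\zeta$, $n\sigma^2k(y)=(\beta+o(1))/(2\psi(y))\le5/8+o(1)$, and $1/3\le\chi'(y)\le1$.
\item[(c)] $\chi(2\zeta)\le n\Lambda'(h(r))$.
\item[(d)] The quantities $\zeta/\sqrt n$, $g(\zeta)$ and $1+\sqrt n\,h(\sqrt n)$ are at most $e^{o(\Gamma)}$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.}
By (\ref{glow}), $\Gamma\ge(\lambda+\alpha/2-1-o(1))\log n$, so $G\ge c\gamma$. If $\beta>0$ we even have $G\sim\gamma$. In either case $y^2k(y)/G(y)\to\beta$ uniformly. Since $y\psi'/\psi=2-y^2k/G$ and $\psi(\sqrt n)\to0$, (a) follows. It implies $\zeta=n^{1/(2-\beta)+o(1)}$.

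The identity in (b) is now immediate. The bound follows from $\psi(y)\ge0.8^{2-\beta}-o(1)$ and $\frac\beta2(1.25)^{2-\beta}\le\frac58$. The estimate on $\chi'$ follows from $\chi'=1-n\Lambda''(h)k$.

For (c) it suffices to show that $n(h(r)-h(2\zeta))/\zeta\to\infty$. If $\beta>0$, then $nk(\zeta)\to\beta/(2\sigma^2)$ and $r/\zeta\to0$. The lower limit is therefore at least $\frac{\beta}{2\sigma^2}\int_\eps^2u^{\beta-2}du$ for every $\eps>0$, and this is unbounded because $\beta\le1$. If $\beta=0$, then $nh(r)=n^{1-1/\alpha'+o(1)}$, while $\zeta$ and $nh(2\zeta)$ are $n^{1/2+o(1)}$.

If $\beta>0$, the quantities in (d) are bounded by powers of $n$, and $\Gamma=n^{\beta/2+o(1)}$. If $\beta=0$, they are $n^{o(1)}$, and $\Gamma\ge\log n$. $\Box$

\medskip
If $x\le\chi(2\zeta)$, then $t(x)\le h(2\zeta)+C\zeta/n$. Hence
\begin{equation}\label{a}
a(t)\le Cn^{1-\lambda}\ \text{ for all }t\ge0,\qquad a(t(x))\ge n^{1-\lambda}e^{-o(\Gamma)}\ \text{ if }x\le\chi(2\zeta).
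\end{equation}
Let $P_j$ be the probability that $S_n\in x+\Delta$ and exactly $j$ of the steps exceed $r$.

\begin{lemma}\label{Ltwo}
Uniformly in $x$, $\sum_{j\ge2}P_j=o(P_1)$.
\end{lemma}

\noindent{\em Proof.}
We claim that there is $\eps_n=o(1/n)$ such that, for all real $u$,
\begin{equation}\label{two}
\PP[S_2\in u+\Delta,\ X_1>r,\ X_2>r]\le\eps_n\,\PP[S_2\in u+\Delta,\ X_1>r,\ X_2\le r].
\end{equation}
Suppose first that $u\ge3r/2$. Restricting $X_2$ to a fixed bounded interval shows that the probability on the right is at least $ce^{-g(u)}$.

For $r<y\le u/2$, concavity gives $g(u)-g(u-y)\le yh(y)$. So the part of the left side in which one variable is at most $u/2$ is bounded by $Ce^{-g(u)}\EE[e^{X_1h(X_1)};X_1>r]$. In the remaining part both variables lie in $b+\Delta$, where $b=r\vee(u/2)$. Its probability is at most
\[
Ce^{-2g(b)}\le Ce^{-g(2b)-\gamma(b)}\le Ce^{-g(u)-\gamma(r)}.
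\]
Now (\ref{small}) gives (\ref{two}).

For $u<3r/2$, the left side of (\ref{two}) vanishes in the local case. In the global case it equals its value at $3r/2$, while the right side is nonincreasing in $u$. This proves the claim.

Conditioning on the other $n-2$ variables, we get $P_{j+1}/\binom n{j+1}\le\eps_nP_j/\binom nj$ for $j\ge1$. Thus $P_{j+1}\le n\eps_nP_j$. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{T2}.}
Put $v=0.8\zeta$ and $w=0.9\zeta$. We distinguish \emph{Case I}, where $x\ge\chi(w)$ and $z$ is defined, from \emph{Case II}, where $x<\chi(w)$ and $B=0$. The cost of a step of size $y>r$ is
\[
\Psi(y)=g(y)+J(x-y),\qquad\text{with}\qquad \Psi'(y)=h(y)-t(x-y).
\]
Since $0<h(y)<h(r)$, the derivative $\Psi'(y)$ has the sign of $\chi(y)-x$. In Case I, therefore, $z$ minimises $\Psi$ on $[v,\infty)$, and $B\asymp ne^{-\Psi(z)}$.

\medskip\noindent
{\bf Step 1. Two bounds on the cost.}
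If $\Psi'(y)\ge0$, then
\[
J(x)-J(x-y)=\int_0^yt(x-y+u)\,du\le yh(y)+(1+o(1))\frac{y^2}{2n\sigma^2}.
\]
By Lemma \ref{Lscale}(a), $\psi\le0.95$ on $[\sqrt n,w]$. Hence
\begin{equation}\label{key}
\Psi'(y)\ge0\quad\Longrightarrow\quad \Psi(y)\ge J(x)+\begin{cases}\gamma(y)-C,& r<y\le\sqrt n,\\ \lambda\log n+c\Gamma,&\sqrt n<y\le w.\end{cases}
\end{equation}
In Case I, for $v\le y\le w$, Lemma \ref{Lscale}(b) and (c) give
\[
x-y\ge\chi(w)-y\ge n\Lambda'(h(y))+(w-y)/3,\qquad \chi(w)-y\le n\Lambda'(h(r)).
\]
So $-\Psi'(y)\ge c(w-y)/n$. Integrating, and using $\zeta^2/n\ge c\Gamma$, we obtain
\begin{equation}\label{drop}
\Psi(v)\ge\Psi(w)+c\Gamma\ge\Psi(z)+c\Gamma .
\end{equation}

\medskip\noindent
{\bf Step 2. The location of the transition.}
Suppose that $w\le z\le2\zeta$. By Lemma \ref{Lscale}(c), $t(x-z+u)=\theta+(1+o(1))u/(n\sigma^2)$ for $0\le u\le z$. Hence $J(x)-\Psi(z)=(1+o(1))z^2/(2n\sigma^2)-\gamma(z)$, and by (\ref{a}),
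\[
\log(B/A)=\lambda\log n+J(x)-\Psi(z)+o(\Gamma)=G(z)\big(\psi(z)-1+o(1)\big).
\]
This tends to $-\infty$ if $z\le(1-\eps)\zeta$, and to $+\infty$ if $z\ge(1+\eps)\zeta$.

If $z\ge2\zeta$, then $\Psi(z)\le\Psi(2\zeta)$, and so
\[
\log(B/A)\ge\lambda\log n+J(x)-J(x-2\zeta)-g(2\zeta)-C.
\]
By convexity the right side is nondecreasing in $x$, and we have just seen that it tends to $+\infty$ at $x=\chi(2\zeta)$. Since $\chi'\le1$, the assertions about $p$ follow. The asymptotics of $x_n^*$ follow from Lemma \ref{Ltilt}.

\medskip\noindent
{\bf Step 3. No step exceeds $r$.}
Let $t=t(x)$. By (\ref{tilt}), $P_0=e^{-J(x)}K_n(t,x)$. If $x>\chi(2\zeta)$, then $P_0\le CA=o(B)$ by Step 2. Otherwise $n\Lambda'(t)=x$, and $P_0\sim A$ by Lemma \ref{Ltilt}(c). In both cases
\begin{equation}\label{P0}
P_0=A+o(A+B).
\end{equation}
When $x\le\chi(2\zeta)$, the law of $(X_1,\dots,X_m)$ given $\{S_n\in x+\Delta,\,M_n\le r\}$ has density
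\begin{equation}\label{fluid}
K_{n-m}(t,x-S_m)/K_n(t,x)
\end{equation}
with respect to $\mu_t^m$. If $m=o(n)$, then $S_m-m\Lambda'(t)=o(\sqrt n)$ in $\PP_t$-probability, so this density tends to $1$ in probability. Part (c) will therefore follow from (a).

\medskip\noindent
{\bf Step 4. One step exceeds $r$, but it is small.}
On the event counted by $P_1$, the law of $T\X$ is the measure
\[
\rho=n\,\PP[\X\in\cdot\,,\ S_n\in x+\Delta,\ X_n>r\ge M_{n-1}].
\]
Let $b=v$ in Case I and $b=w$ in Case II. By (\ref{tilt}) and Lemma \ref{Ltilt},
\begin{equation}\label{U}
\rho[X_n\le b]\le Cn\int_{(r,b]}a(t(x-y))\,e^{g(y)-\Psi(y)}\,\mu(dy).
\end{equation}
We shall use the two estimates
\[
a(t(x-y))\le C(1+y/\sqrt n)\,a(t(x)),\qquad \int_{(r,w]}e^{g}\,d\mu\le n^{\lambda-1}e^{o(\Gamma)}.
\]
The first holds because $t(\cdot)$ is $C/n$-Lipschitz. For the second, the integral is at most $Cw$ in the local case. In the global case it is at most $Cg(w)$, as one sees by cutting $(r,w]$ into intervals on which $g$ increases by at most $1$. Lemma \ref{Lscale}(d) then applies.

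For $y\in(r,b]$, let $y'$ be the first point of $[y,b]$ at which $\Psi'\ge0$, if there is one. Then $\Psi(y)\ge\Psi(y')$. We split the integral in (\ref{U}) into three parts.
\begin{itemize}
\item If $y'\le\sqrt n$, then $\Psi(y)\ge J(x)+\gamma(y)-C$ by (\ref{key}). These $y$ contribute at most $CA\,n\EE[e^{X_1h(X_1)};X_1>r]$, which is $o(A)$ by (\ref{small}).
\item If $y'>\sqrt n$, then $\Psi(y)\ge J(x)+\lambda\log n+c\Gamma$ by (\ref{key}). These $y$ contribute at most $Ae^{-c\Gamma+o(\Gamma)}$.
\item If $y'$ does not exist, we are in Case I, because $\Psi'(w)>0$ in Case II. Then $\Psi(y)\ge\Psi(v)\ge\Psi(z)+c\Gamma$ by (\ref{drop}). By (\ref{a}), these $y$ contribute at most $Be^{-c\Gamma+o(\Gamma)}$.
\end{itemize}
Thus $\rho[X_n\le b]=o(A+B)$.

\medskip\noindent
{\bf Step 5. One step is large, but it has the wrong size.}
Integrating out $X_n$, we have for every Borel set $I$
\begin{equation}\label{V}
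\rho[X_n>b,\ Y\in I]\le Cn\,\EE\big[e^{-g(Y\vee b)};\ Y\in I,\ M_{n-1}\le r\big].
\end{equation}
Chernoff's bound gives $\PP[Y\le y,\,M_{n-1}\le r]\le Ce^{-J(x-y)}$.

Consider Case II. Writing $e^{-g(Y\vee w)}=\int_{Y\vee w}^\infty he^{-g}$, we obtain
\[
\rho[X_n>w]\le Cn\int_w^\infty h(y)e^{-\Psi(y)}\,dy.
\]
Let $x'=w\vee(x-n\Lambda'(0))$. We have $\Psi'(w)>0$, and $\Psi''\ge c/n$ on $(w,x')$ by Lemma \ref{Lscale}(b) and (c). On $(x',\infty)$ we have $\Psi'=h$. The integral is therefore at most $C(1+\sqrt n\,h(w))e^{-\Psi(w)}$. By (\ref{key}), (\ref{a}) and Lemma \ref{Lscale}(d), $\rho[X_n>w]=o(A)$. So $P_1=o(A)$ in Case II.

Consider Case I. By (\ref{V}) and (\ref{drop}), $\rho[X_n>v,\,Y\le v]\le Cne^{-\Psi(v)}=o(B)$. Cut $(v,\infty)$ into intervals $I_j=(y_j,y_j+\sqrt n\,]$ and use the tilt $t_j=h(y_j)$ on $I_j$. Since $nk\le C$ on $[v,\infty)$, we have $g(y)\ge g(y_j)+t_j(y-y_j)-C$ on $I_j$. Hence
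\[
\rho[Y\in I_j]\le Cn\,e^{-\Phi(y_j)}\,\PP_{t_j}[Y\in I_j],\qquad \Phi(y):=g(y)+h(y)(x-y)-n\Lambda(h(y)).
\]
Differentiation gives $\Phi'(y)=k(y)(\chi(y)-x)$. Therefore $\Phi(y_j)\ge\Phi(z)=\Psi(z)$.

Under $\PP_{t_j}$, the variable $Y$ has variance at most $Cn$ and mean $y_j+x-\chi(y_j)+o(1)$. Also $|x-\chi(y_j)|\ge|z-y_j|/3$. By Chebyshev's inequality, $\PP_{t_j}[Y\in I_j]\le Cn/(z-y_j)^2$ whenever $|z-y_j|\ge12\sqrt n$. Summing over $j$ and adding the result of Step 4, we get, for $L\ge13$ and with $C$ independent of $L$,
\begin{equation}\label{tight}
\rho\big[\,|Y-z|>L\sqrt n\,\big]\le CB/L+o(A+B).
\end{equation}

\medskip\noindent
{\bf Step 6. The main term in Case I.}
We may assume that $\kappa\to\kappa_0\in[0,5/8]$. Put
\[
\xi=\frac{S_{n-1}-n\Lambda'(\theta)}{\sigma\sqrt n}=\frac{z-Y}{\sigma\sqrt n}.
\]
Since $z/\sqrt n\to\infty$ and $k$ varies regularly, Taylor's formula gives $g(Y)=g(z)+\theta(Y-z)-\kappa\xi^2/2+o(1)$ uniformly on $\{|\xi|\le L\}$. On this set $Y>r$, so under $\rho$ the last coordinate has conditional law $\nu_Y^\Delta$, exactly as under $\CC$. The marginal of the first $n-1$ coordinates on this set is
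\begin{equation}\label{marg}
nf(Y)1_{\{M_{n-1}\le r\}}\,d\mu^{n-1}=(1+o(1))\,B\sqrt{1-\kappa_0}\;e^{\kappa_0\xi^2/2}\,d\mu_\theta^{n-1}.
\end{equation}

We compare this with $Q$. Let $\eta=\sigma\sqrt n(\Theta-\theta)$. From $\theta\ge\int_z^{2z}k\ge czk(z)$, and from Lemma \ref{Lscale}(c) in the form $n\Lambda'(h(r))\ge w+n\Lambda'(h(w))$, we get
\begin{equation}\label{room}
\sqrt n\,\theta\ge c\kappa z/\sqrt n,\qquad \sqrt n\,(h(r)-\theta)\ge c\zeta/\sqrt n\to\infty.
\end{equation}
By the first bound, the positive part in (\ref{Q}) is irrelevant in the limit when $\kappa_0>0$. When $\kappa_0=0$, $\eta\to0$ in probability. In both cases $\eta$ converges in law to $\eta_0=N\sqrt{\kappa_0/(1-\kappa_0)}$. By the second bound, $\Theta\in[0,h(r)]$ whenever $\eta$ is bounded. Lemma \ref{Ltilt}(a) then gives, uniformly for bounded $\eta$ and $\xi$,
\[
\frac{d\mu_\Theta^{n-1}}{d\mu_\theta^{n-1}}=\exp\big\{(\Theta-\theta)S_{n-1}-(n-1)(\Lambda(\Theta)-\Lambda(\theta))\big\}=e^{\eta\xi-\eta^2/2+o(1)}.
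\]
Averaging over $\Theta$, we find that uniformly on $\{|\xi|\le L\}$
\begin{equation}\label{HS}
\frac{dQ}{d\mu_\theta^{n-1}}\ge(1-o(1))\,\EE\big[e^{\eta_0\xi-\eta_0^2/2}\big]=(1-o(1))\sqrt{1-\kappa_0}\;e^{\kappa_0\xi^2/2},
\end{equation}
where the expectation is over $\eta_0$ only.

By Lemma \ref{Ltilt}(b), the $\mu_\theta^{n-1}$-integral of the right side over $\{|\xi|\le L\}$ tends to $\PP[|N|\le L\sqrt{1-\kappa_0}\,]$. This tends to $1$ as $L\to\infty$, so the lower bound (\ref{HS}) accounts for almost all the mass of $Q$. Combining (\ref{tight}), (\ref{marg}) and (\ref{HS}), and letting first $n$ and then $L$ tend to infinity, we obtain
\[
\|\rho-B\,\CC\|=o(A+B).
\]
By Steps 4 and 5 this also holds in Case II, where $B=0$. Together with (\ref{P0}) and Lemma \ref{Ltwo}, it proves (a) and (b), and hence (c). $\Box$

\section{Some related results}

In this section we assume (H) and consider sequences $x=x_n$ with $x/\sqrt n\to\infty$. We begin by measuring how far (\ref{AL}) is from being true.

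\begin{prop}\label{P1}
Let $\tau=\sigma\sqrt n\,\theta$. Then
\[
\|\LL_{n,x}-\mu^{n-1}\|=1-\EE\big[\min\{1,\ p\,e^{\tau N-\tau^2/2}\}\big]+o(1),
\]
where the expectation is zero if $p=0$. In particular, the distance tends to zero if and only if $p\to1$ and $\tau\to0$.
\end{prop}

\noindent{\em Proof.}
The distance between two probability measures is one minus the mass of their minimum. On $\{M_n\le r\}$ the bulk has sum at least $x-r$, an event whose $\mu^{n-1}$-probability tends to zero. By Theorem \ref{T2}(b), it remains to find the mass of $(pQ)\wedge\mu^{n-1}$.

If $\tau\to\infty$, this mass tends to zero, as does the expectation in the statement. Indeed, $\xi$ is tight under $Q$, while $n\Lambda'(\theta)/\sqrt n\to\infty$.

If $\tau$ is bounded, then $\kappa\to0$ by (\ref{room}), and $\|Q-\mu_\theta^{n-1}\|\to0$ by (\ref{HS}). By Lemma \ref{Ltilt}, with $\mu^{n-1}$-probability tending to one,
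\[
\frac{d\mu_\theta^{n-1}}{d\mu^{n-1}}=\exp\Big\{\tau\frac{S_{n-1}}{\sigma\sqrt n}-\frac{\tau^2}2+o(1)\Big\}.
\]
The central limit theorem completes the proof. $\Box$

\medskip
When $\tau\to0$ the limiting distance is $1-p$, as found in \cite{BBY} for their class of tails. The next result shows that independence survives further than (\ref{AL}) does, and that the mixture in (\ref{Q}) cannot be dispensed with.

\begin{prop}\label{P2}
There exist product probability measures $\Pi_n$ on $\RR^{n-1}$ with $\|\LL_{n,x}-\Pi_n\|\to0$ if and only if $p\to1$ and $\kappa\to0$. One may then take $\Pi_n=\mu_\theta^{n-1}$. If $\beta=0$, the condition on $\kappa$ is automatic. If $\beta>0$, the two conditions together are equivalent to $(x-x_n^*)/\zeta\to+\infty$.
\end{prop}

\noindent{\em Proof.}
Sufficiency follows from Theorem \ref{T2}(b) and (\ref{HS}). The last two assertions follow from Lemma \ref{Lscale}(a) and (b) and the last part of Theorem \ref{T2}.

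For necessity, let $m=\lfloor n/2\rfloor$. Let $U$ be the sum of the first $m$ coordinates of the bulk and $V$ the sum of the others, so that $U$ and $V$ are independent under $\Pi_n$. Assume that $p\to p_0$ and, when $p_0>0$, that $\kappa\to\kappa_0$. Conditioning on $\Theta$ and using Lemma \ref{Ltilt}, we see that under $Q$ the pair $(U,V)$, centred by constants and divided by $\sigma\sqrt n$, converges in law to
\begin{equation}\label{halves}
\Big(\frac{\eta_0}2+\frac{N_1}{\sqrt2},\ \frac{\eta_0}2+\frac{N_2}{\sqrt2}\Big).
\end{equation}
Here $N_1,N_2$ are standard normal and $\eta_0,N_1,N_2$ are independent. If $p_0=1$ and $\kappa_0>0$, this limit has correlated components, which is impossible for a limit of independent pairs.

Suppose now that $p_0<1$. Then $x\le\chi(2\zeta)$, and $t=t(x)$ satisfies $t\sqrt n\to\infty$. Given $\{S_n\in x+\Delta,\,M_n\le r\}$, we have $0\le M_n\le r$. Also $S_n-x$ is bounded in the local case, and by Lemma \ref{Ltilt}(c) it exceeds $u$ with probability at most $Ce^{-tu}$ in the global case. So $U+V=S_n-M_n$ lies in a deterministic interval of length $o(\sqrt n)$ with probability bounded away from zero. By independence under $\Pi_n$, the same is true of $U$.

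But $U$ has no such concentration in either phase. On $\{M_n>r\}$ this follows from (\ref{halves}). On $\{M_n\le r\}$ we have $|U-S_m|\le r+|X_n|$, and $X_n$ is tight by Theorem \ref{T2}(c) and exchangeability. The density (\ref{fluid}) is bounded, so Lemma \ref{Ltilt}(b) excludes concentration of $S_m$ on a scale $o(\sqrt n)$. This is a contradiction. $\Box$

\medskip
We close with examples. For a Weibull-type tail $f(y)\sim Cy^{b}e^{-y^\beta}$ with $0<\beta<1$, we have
\[
\zeta\sim\big(2(1-\beta)\sigma^2n\big)^{1/(2-\beta)},\qquad x_n^*\sim\frac{2-\beta}{2-2\beta}\,\zeta,
\]
in agreement with \cite{N68,AGL}. There are four regimes.

\medskip\noindent
{\em When} $x\le(1-\eps)x_n^*$, no step exceeds $r$ with high probability, and any $o(n)$ given steps are asymptotically independent with law $\mu_{t(x)}$.

\medskip\noindent
{\em When} $(1+\eps)x_n^*\le x=O(n^{1/(2-\beta)})$, there is one condensate. The bulk follows the mixture $Q$ and is not close to any product measure.

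\medskip\noindent
{\em When} $n^{1/(2-\beta)}\ll x=O(n^{1/(2-2\beta)})$, the bulk is close to $\mu_\theta^{n-1}$ but not to $\mu^{n-1}$.

\medskip\noindent
{\em When} $x\gg n^{1/(2-2\beta)}$, the tilt is undetectable and we recover (\ref{AL}).

\medskip
For the standard lognormal tail, $x_n^*\sim\frac\sigma2\sqrt n\log n$. If $x\sim ux_n^*$ with $u>1$, the bulk is asymptotically independent and $\tau\to1/u$. Its distance from $\mu^{n-1}$ then tends to $\PP[|N|\le1/(2u)]$.

Finally, $\gamma(y)=o(y)$ implies that $\zeta$ and $x_n^*$ are $o(n)$. So for \emph{every} law satisfying (H) and every $\eps>0$,
\[
\lim_{n\to\infty}\ \sup_{x\ge\eps n}\big\|\LL_{n,x}-\mu_\theta^{n-1}\big\|=0.
\]
Applied to the centred occupation numbers of the zero-range processes with stretched exponential weights in \cite{AGL}, this gives a total variation equivalence of ensembles at all supercritical densities. It includes the exponents $\beta\ge1/2$, for which the untilted statement is false.

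\end{document}
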